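\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ve}{\varepsilon}
\newcommand{\ct}{\textit{CRT}}
\newcommand{\K}{K^{\scriptscriptstyle CRT}}
\newcommand{\KK}{KK^{\scriptscriptstyle CRT}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\HOM}{\operatorname{Hom}_{\scriptscriptstyle CRT}}
\newcommand{\EXT}{\operatorname{Ext}_{\scriptscriptstyle CRT}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}

\begin{document}

\title{Real C*-Algebras, Split Extensions of \ct-Modules,\\
and a Short Proof of the Universal Coefficient Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Boersema's universal coefficient theorem for real
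C*-algebras, in its full form as a natural exact sequence of \ct-modules.
The proof rests on one algebraic fact: an extension of \ct-modules splits
if its kernel is acyclic and its quotient has free abelian complex part.
We verify this directly from the defining relations. Bousfield's structure
theorems for \ct-modules, the K\"unneth formula, and geometric injective
resolutions are not used.
\end{abstract}

\section{Introduction}

Rosenberg and Schochet \cite{RS} showed that the Kasparov groups of
separable complex C*-algebras $A$ and $B$ are an extension of
$\operatorname{Hom}(K_*(A),K_*(B))$ by $\Ext(K_*(A),K_*(B))$, provided that
$A$ belongs to their bootstrap category $\cN$. Over the real numbers the
corresponding statement fails. The obstruction, which goes back to Atiyah
\cite{Ati}, is that real $K$-theory need not have a resolution of length
one over $K_*(\R)$.

Bousfield \cite{Bou} overcame this obstruction in topology by combining
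real, complex, and self-conjugate $K$-theory into one object, called a
\ct-module. Boersema defined the resulting united $K$-theory $\K(A)$ for
real C*-algebras in \cite{Boer2}. In \cite{Boer3} he introduced its
bivariant version and proved the following theorem.

\begin{thm}[Main theorem] \label{main}
For separable real C*-algebras $A$ and $B$ with $\C\otimes A\in\cN$, there
is a short exact sequence of \ct-modules
\begin{multline*}
0\to \EXT(\K(A),\K(B)) \xrightarrow{\kappa} \KK(A,B)\\
\xrightarrow{\Gamma} \HOM(\K(A),\K(B))\to 0,
\end{multline*}
natural in both variables. Here $\Gamma$ is adjoint to the intersection
product and $\kappa$ has degree $-1$.
\end{thm}

The proof in \cite{Boer3} depends on Bousfield's theorems on projective and
injective \ct-modules and on the homological dimension of acyclic ones
\cite[Theorems 3.2--3.4]{Bou}. It also requires the groups $KK_*(Z,Z')$ for
$Z,Z'\in\{\R,\C,T\}$, explicit computations of $\HOM$, and a comparison of
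real and complex Kasparov products. An injective resolution is then
realized geometrically, using a limit of real Cuntz algebras and the
K\"unneth formula. Today one can use projective resolutions in the
triangulated Kasparov category instead, following Meyer and Nest
\cite{MN2}. That formalism leaves two things to be proved: that morphisms
out of $\C$ and $T$ are determined by united $K$-theory, and that $\K(A)$
has projective dimension at most one.

We obtain both from a single statement, Theorem~\ref{split}: if $N$ is
acyclic and the complex part of $L$ is free abelian, then $\Ext^1(L,N)=0$.
For submodules $L$ of free modules this is equivalent to Bousfield's bound
on injective dimension. The simplification comes from allowing all $L$ with
free complex part. Such a module can be cut into finitely many pieces of
three elementary kinds, and an extension of each piece is split by lifting
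a basis and correcting the lifts. We never have to recognize a module as
free or injective. No result of \cite{Boer3} is used, and the facts that we
quote are listed in Section~\ref{facts}.

Several ideas are borrowed. The passage from a projective resolution to an
exact sequence is standard; see \cite{MN2}. The idea of building modules by
extensions from a few that are attached to exact triangles appears in the
Gorenstein criterion of Dell'Ambrogio, Stevenson, and
\v{S}\v{t}ov\'{\i}\v{c}ek \cite{DSS}, although we do not need their theory.
Descent from $\C$ to $\R$ by nilpotence of $\eta$ is well known; see
\cite{Schick}. Boersema realizes $K$-theory classes by maps out of
suspensions of $\C$ and $T$ in \cite[Section 2]{Boer4}, where he also
corrects lifts by means of acyclicity. Finally, the map $\theta_X$ of
Section~\ref{general} is a form of Spanier--Whitehead duality.

Section~2 fixes the definitions. Section~3, which involves no C*-algebras,
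proves the splitting theorem. Section~4 deduces Theorem~\ref{main} and two
corollaries.

\section{United $K$-Theory and $KK$-Theory}

\subsection{The Category \ct}

A \ct-module $M=(M^O,M^U,M^T)$ consists of $\Z$-graded modules over
$K_*(\R)$, $K_*(\C)$, and $K_*(T)$, where
$T=\{f\in C([0,1],\C)\mid f(0)=\overline{f(1)}\}$, together with certain
operations \cite[Section 1.3]{Boer2}. Among these are the invertible Bott
operators $\beta_O,\beta_U,\beta_T$, of degrees $8,2,4$, and
\[
\ve\colon M^O_n\to M^T_n,\quad \tau\colon M^T_n\to M^O_{n+1},\quad
\zeta\colon M^T_n\to M^U_n,\quad \gamma\colon M^U_n\to M^T_{n-1}.
\]
The defining relations express the other operations through these:
\begin{gather*}
c=\zeta\ve,\qquad r=\tau\gamma,\qquad 1+\psi_U=cr,\qquad
1+\psi_T=\ve r\zeta,\\
\eta_O=\tau\ve,\qquad \eta_T=\gamma\beta_U\zeta,\qquad
\xi=r\beta_U^2c,\qquad \omega=\beta_T\gamma\zeta.
\end{gather*}
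Hence a triple of graded subgroups is a submodule once it is stable under
$\ve,\tau,\zeta,\gamma$, the Bott operators, and their inverses. Of the
remaining relations we need the following:
\begin{gather*}
\ve\beta_O=\beta_T^2\ve,\qquad \tau\beta_T^2=\beta_O\tau,\qquad
\zeta\beta_T=\beta_U^2\zeta,\qquad \gamma\beta_U^2=\beta_T\gamma,\\
\psi_U^2=1,\qquad \psi_U\beta_U=-\beta_U\psi_U,\qquad
\psi_U\zeta=\zeta,\qquad rc=2,\qquad \gamma c\tau=1-\psi_T,\\
\zeta\gamma=0,\qquad \tau\beta_T\ve=0,\qquad
\beta_T\ve\tau=\ve\tau\beta_T+\eta_T\beta_T.
\end{gather*}
In particular $\tau\beta_T^{-1}\ve=0$ and $\ve r\zeta+\gamma c\tau=2$. The
module is \emph{acyclic} if the following sequences are exact:
\begin{gather}
\cdots\to M^U_{n+1}\xrightarrow{\gamma}M^T_n\xrightarrow{\zeta}M^U_n
\xrightarrow{1-\psi_U}M^U_n\to\cdots, \label{ut}\\
\cdots\to M^O_n\xrightarrow{\eta_O}M^O_{n+1}\xrightarrow{c}M^U_{n+1}
\xrightarrow{r\beta_U^{-1}}M^O_{n-1}\to\cdots, \label{ou}\\
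\cdots\to M^O_n\xrightarrow{\eta_O^2}M^O_{n+2}\xrightarrow{\ve}M^T_{n+2}
\xrightarrow{\tau\beta_T^{-1}}M^O_{n-1}\to\cdots. \label{ot}
\end{gather}
We write $[M,N]$ for the group of morphisms of degree $0$, and
$\Ext^1(M,N)$ for the extension group in this abelian category. Elements
and bases are always homogeneous.

We index the homogeneous groups of $M$ by the suspensions $X=S^iZ$, where
$i\in\Z$ and $Z\in\{\R,\C,T\}$. Thus $M^X$ means $M^O_i$, $M^U_i$, or
$M^T_i$, respectively. From now on an \emph{operation}
$\vartheta\colon M^X\to M^Y$ is any integer combination of composites of
those above. Let $F_X$ be the free module on one generator
$b_X\in (F_X)^X$, and let $\mu_\vartheta\colon F_Y\to F_X$ send $b_Y$ to
$\vartheta b_X$.

The tensor product $M\otimes N$ of \ct-modules is defined in
\cite[Section 3]{Boer2}. It is generated by pure tensors of two real, two
complex, or two self-conjugate elements. The outer terms in
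Theorem~\ref{main} are given by
\begin{equation} \label{internal}
\HOM(M,N)^X=[F_X\otimes M,N],\qquad
\EXT(M,N)^X=\Ext^1(F_X\otimes M,N),
\end{equation}
with $\vartheta$ acting as $(\mu_\vartheta\otimes1)^*$. The first formula
is the definition in \cite{Boer3}. The second follows because $\EXT(M,-)$
is defined as the first right derived functor of $\HOM(M,-)$, and taking
the $X$-component is exact.

\subsection{The Kasparov Category}

All C*-algebras are separable, and real unless stated otherwise. A
\emph{morphism} $A\to B$ is an element of $KK(A,B)=KK_0(A,B)$. These form a
triangulated category, with exact triangles $SA\to Q\to P\to A$ and with
countable direct sums as coproducts \cite[Sections 1.1 and 2.1]{MN1}. The
minimal tensor product is a bifunctor on this category that preserves exact
triangles and countable sums. We call a class of algebras \emph{localizing}
if it is closed under $S^{\pm1}$, countable sums, and retracts in $KK$, and
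contains the third term of an exact triangle whenever it contains the other
two.

United $KK$-theory is defined by
\[
\KK(A,B)^X=KK(A,X\otimes B),\qquad \K(B)=\KK(\R,B).
\]
By definition an operation $\vartheta$ acts by composition with
$\vartheta\otimes1_B$, for a class $\vartheta\in KK(X,Y)$ that does not
depend on $A$ or $B$. Thus $\K$ is a homological functor on the Kasparov
category. It takes countable values, preserves countable sums, and turns
suspension into a shift of degree.

Given $x\in KK(A,S^jZ\otimes B)$ and $y\in KK(\R,S^kZ\otimes A)$, let
$x\cdot y$ be their Kasparov product over $A$, followed by the
multiplication $m\colon S^jZ\otimes S^kZ\to S^{j+k}Z$. The map $\Gamma$ of
Theorem~\ref{main}, called $\gamma$ in \cite{Boer3}, is characterized by
\begin{equation} \label{Gamma}
\Gamma(x)(\vartheta b_X\otimes y)=(\vartheta x)\cdot y,
\qquad x\in\KK(A,B)^X.
\end{equation}
We do not assume that this formula is well defined, or that $\KK(A,B)$
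satisfies the \ct-relations. Both will follow from the proof.

\subsection{Facts from the Literature} \label{facts}

We use the following basic properties of united $K$-theory, together with
the complex theorem. Item (D) serves only to interpret the tensor products
in \eqref{internal}.

\begin{enumerate}
\item[(A)] $\K(A)$ is an acyclic \ct-module for every $A$
\cite[Theorems 1.12 and 1.18]{Boer2}.

\item[(B)] The unital inclusions of $\R$ in $\C$ and $T$ lie in exact
triangles
\[
S\C\to S^{-1}\R\xrightarrow{\eta}\R\to\C,\qquad
ST\to S^{-2}\R\to\R\to T
\]
\cite[Section 1.4]{Boer2}. Here $\eta\in K_1(\R)$, so
$\eta^3\in K_3(\R)=0$.

\item[(C)] Each of $\K(\R)$, $\K(\C)$, $\K(T)$ is free on one generator.
The generators are the unit class in $KO_0(\R)$, an element of $KU_0(\C)$,
and an element of $KT_{-1}(T)$ \cite[Section 2.1]{Boer2}. The complex parts
$K_*(\C)$, $K_*(\C\oplus\C)$, $K_*(C(S^1,\C))$ are free abelian.

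\item[(D)] Each homogeneous group of $F_X\otimes M$ is, naturally in $M$, a
finite direct sum of homogeneous groups of $M$. If $F$ is free on one real
generator, tensoring with that generator identifies $M$ with a shift of
$M\otimes F$ \cite[Propositions 3.5--3.7]{Boer2}. Exterior products
followed by $m$ define a homomorphism
$\alpha\colon\K(A)\otimes\K(A')\to\K(A\otimes A')$
\cite[Proposition 4.1]{Boer2}.

\item[(E)] If $A'\in\cN$ and $D'$ is a complex C*-algebra with
$K_*(D')=0$, then the complex Kasparov groups $KK^{\C}_*(A',D')$ vanish
\cite{RS}.
\end{enumerate}

\section{Split Extensions in \ct}

This section is devoted to the following theorem. Its proof uses only the
relations and the sequences \eqref{ut}--\eqref{ot}.

\begin{thm} \label{split}
Let $L$ and $N$ be \ct-modules. If $L^U$ is free abelian and $N$ is
acyclic, then $\Ext^1(L,N)=0$.
\end{thm}

\subsection{Two Kinds of Submodule}

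Let $M$ be a \ct-module and let $y\in M^T$ satisfy $\zeta y=0$, so that
$\eta_Ty=0$. Evaluate the relation
$\beta_T\ve\tau=\ve\tau\beta_T+\eta_T\beta_T$ at $\beta_T^{-1}y$, and then
apply $\tau$. This gives
\begin{equation} \label{key}
\beta_T\ve\tau\beta_T^{-1}y=\ve\tau y
\quad\text{and}\quad \eta_O\tau y=0
\qquad\text{whenever }\zeta y=0.
\end{equation}
Taking $y$ in the image of $\gamma$, we find
$\beta_T\ve r=\ve r\beta_U^2$ and $\tau\ve r=0$.

Now let $W\subseteq M^U$ be a graded subgroup stable under
$\beta_U^{\pm2}$. By these identities, the pair of groups $rW$ and
$\gamma W+\ve rW$ is stable under $\ve$, $\tau$, $\beta_O^{\pm1}$, and
$\beta_T^{\pm1}$. Moreover $\zeta(\gamma W+\ve rW)=(1+\psi_U)W$. We
therefore have submodules
\begin{align*}
\langle W\rangle&=(rW,\;W,\;\gamma W+\ve rW)
&&\text{if $W$ is stable under $\beta_U^{\pm1}$ and $\psi_U$},\\
\langle W\rangle_0&=(rW,\;0,\;\gamma W+\ve rW)
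&&\text{if $(1+\psi_U)W=0$}.
\end{align*}

\subsection{Elementary Modules}

\begin{lemma} \label{elementary}
An extension $0\to N\to E\to L\to0$ with $N$ acyclic splits in each of the
following cases:
\begin{enumerate}
\item[\rm(O)] $L^U=L^T=0$;
\item[\rm(T)] $L^O=L^U=0$;
\item[\rm(U)] $L=\langle L^U\rangle$, and $L^U$ has a
$\Z[\beta_U^{\pm1}]$-basis on which $\gamma$ vanishes.
\end{enumerate}
\end{lemma}

\begin{proof}
In each case we find a submodule of $E$ that maps isomorphically onto $L$.

\emph{Case} (O). Since $2=rc$ vanishes on $L^O$, this group has a basis
over the graded field $\mathbb F_2[\beta_O^{\pm1}]$. Lift a basis element
to $x\in E^O$. Then $\ve x$ lies in $N^T$ and is killed by
$\tau\beta_T^{-1}$. By \eqref{ot} we can subtract an element of $N^O$ from
$x$ to arrange that $\ve x=0$. Then $2x=r\zeta\ve x=0$. The
$\Z[\beta_O^{\pm1}]$-span of the corrected lifts is the required submodule.

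\emph{Case} (T). Since $2=\ve r\zeta+\gamma c\tau$ vanishes on $L^T$, this
group has a basis over $\mathbb F_2[\beta_T^{\pm1}]$. Lift a basis element
to $y\in E^T$. Noting that $E^O=N^O$ and $E^U=N^U$, we correct $y$ three
times, once by each exact sequence.
\begin{enumerate}
\item We have $(1-\psi_U)\zeta y=0$. By \eqref{ut}, subtracting an element
of $N^T$ gives $\zeta y=0$.
\item Now $\eta_O\tau y=0$ by \eqref{key}. By \eqref{ou}, $\tau y=ru$ for
some $u\in N^U$. Subtracting $\gamma u$ gives $\tau y=0$ and preserves
$\zeta y=0$.
\item Now $\ve\tau\beta_T^{-1}y=0$ by \eqref{key}. By \eqref{ot},
$\tau\beta_T^{-1}y=\eta_O^2x$ for some $x\in N^O$. Subtracting
$\beta_T\ve\eta_Ox$ gives $\tau\beta_T^{-1}y=0$. It preserves $\tau y=0$
because $\tau\beta_T\ve=0$, and it preserves $\zeta y=0$ because
$\zeta\beta_T\ve\eta_Ox=\beta_U^2c\eta_Ox=0$.
\end{enumerate}
By periodicity, $\zeta$ and $\tau$ now kill $\beta_T^ky$ for every $k$.
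Also $2y=\ve r\zeta y+\gamma c\tau y=0$. The $\Z[\beta_T^{\pm1}]$-span of
the corrected lifts is the required submodule.

\emph{Case} (U). Lift a basis element to $u\in E^U$. Then $\gamma u$ lies
in $N^T$ and is killed by $\zeta$. By \eqref{ut} we can subtract an element
of $N^U$ to arrange that $\gamma u=0$. Then
$(1+\psi_U)u=c\tau\gamma u=0$. So the $\Z[\beta_U^{\pm1}]$-span $W$ of the
corrected lifts is stable under $\psi_U$. It maps isomorphically onto
$L^U$, and therefore $\langle W\rangle$ maps onto $L$.

To prove injectivity, note that $\gamma$ and $r$ kill the elements
$\beta_U^{2k}u$, while $\psi_U$ fixes the elements $\beta_U^{2k+1}u$. Hence
the real and self-conjugate elements of $\langle W\rangle$ have the forms
$x=rw$ and $y=\gamma w+\ve rw'$, with $w,w'\in W$ fixed by $\psi_U$. For
these,
\[
cx=2w,\qquad c\tau y=2w,\qquad \zeta y=2w'.
\]
Since $W$ is torsion-free and injects into $L^U$, such an $x$ or $y$ can
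map to zero in $L$ only if it is zero.
\end{proof}

\subsection{Filtrations}

\begin{proof}[Proof of Theorem~\ref{split}]
Fix $N$. The modules $L$ with $\Ext^1(L,N)=0$ are closed under extensions,
so it suffices to give $L$ a finite filtration whose quotients are covered
by Lemma~\ref{elementary}.

\emph{Step 1: $L^U=0$.} Taking $y=\ve x$ in \eqref{key} shows that
$\ve\tau\ve=0$ on $L^O$. The group $H=\ve L^O+\beta_T\ve L^O$ is stable
under $\beta_T^{\pm1}$, and $\tau H=\tau\ve L^O\subseteq\ker\ve$. Thus
\[
0\subseteq(\ker\ve,0,0)\subseteq(\ker\ve,0,H)\subseteq(L^O,0,H)\subseteq L
\]
is a chain of submodules. Its quotients have types (O), (T), (O), (T).

\emph{Step 2: $L^U$ is free, and $\psi_U$ acts on each $L^U_n$ by a sign.}
Put $W=\ker(1+\psi_U)$ and consider
\[
0\subseteq\langle W\rangle_0\subseteq\langle L^U\rangle\subseteq L.
\]
Step 1 applies to the first and last quotients. Since $\beta_U$ reverses
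the sign, $\psi_U=-1$ in some even degree and in some odd degree. Together,
$\Z$-bases in these two degrees form a $\Z[\beta_U^{\pm1}]$-basis of $L^U$
contained in $W$. As $\gamma W$ lies in $\langle W\rangle_0$, the middle
quotient has type (U).

\emph{Step 3: $L^U$ is free.} Put $s_n=(-1)^{\lfloor n/2\rfloor}$ and
$V_n=\ker(1-s_n\psi_U)\subseteq L^U_n$. Then $V$ is stable under
$\beta_U^{\pm1}$ and $\psi_U$. The involution $\psi_U$ acts by $s_n$ on
$V_n$. It acts by $-s_n$ on $L^U_n/V_n$, because
$(1+s_n\psi_U)L^U_n\subseteq V_n$. Both $V_n$ and
$L^U_n/V_n\cong(1-s_n\psi_U)L^U_n$ embed in $L^U_n$, so both are free.
Hence Step 2 applies to $\langle V\rangle$ and to $L/\langle V\rangle$.
\end{proof}

\section{The Universal Coefficient Theorem}

We first treat algebras assembled from $\R$, $\C$, and $T$ by direct sums.
Resolving by these gives the real part of the sequence. The full sequence
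then comes from applying the real part to tensor products of $A$ with
suspensions of $\R$, $\C$, and $T$.

\subsection{Proof of the UCT --- Free Algebras}

Call an algebra \emph{free} if it is a countable direct sum of algebras
$S^iZ$ with $Z\in\{\R,\C,T\}$. By (C), its united $K$-theory is a free
module with free abelian complex part, and every countably generated free
module arises in this way.

\begin{prop} \label{free}
If $P$ is a retract of a free algebra, then
\[
KK(P,B)\to[\K(P),\K(B)],\qquad f\mapsto f_*,
\]
is bijective for every $B$.
\end{prop}

\begin{proof}
The assertion passes to suspensions, desuspensions, countable sums, and
retracts. It holds for $\R$ by (C), since both sides are $KO_0(B)$. For
$P=\C$ or $T$, the triangle in (B) extends to a doubly infinite sequence
\[
\cdots\to S^{-k}\R\to\R\to P\to S^{-k-1}\R\to S^{-1}\R\to\cdots
\]
with $k=1$ or $2$. Applying $\K$ gives an exact sequence of modules with
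free abelian complex parts. The image $L$ of each arrow also has free
abelian complex part, so $\Ext^1(L,\K(B))=0$ by (A) and
Theorem~\ref{split}. The sequence therefore stays exact under $[-,\K(B)]$.
Compare the result with the long exact sequence for $KK(-,B)$ and apply the
five lemma.
\end{proof}

\subsection{Proof of the UCT --- The Real Part}

Let $\cB$ be the class of algebras $A$ such that $KK_*(A,D)=0$ whenever
$\K(D)=0$. This class is localizing and contains $\R$. By (B) it contains
all free algebras.

\begin{prop} \label{real}
For $A\in\cB$ and any $B$ there is an exact sequence
\[
0\to\Ext^1(\K(A),\K(SB))\to KK(A,B)\to[\K(A),\K(B)]\to0,
\]
in which the surjection is $f\mapsto f_*$. It is natural for
$KK$-morphisms in both variables.
\end{prop}

Two lemmas precede the proof.

\begin{lemma} \label{descent}
{\rm(1)} If $\C\otimes A\in\cN$, then $A\in\cB$.

{\rm(2)} A morphism between algebras in $\cB$ is invertible if it induces
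an isomorphism on $\K$.
\end{lemma}

\begin{proof}
(1) Suppose $\K(D)=0$. A Hilbert $\C\otimes D$-module is a complex vector
space, so a representation of $A$ on it extends uniquely to a complex
representation of $\C\otimes A$. This identifies Kasparov cycles and their
homotopies (see also \cite[Section 3]{Schick}). With (E) it gives
\[
KK_*(A,\C\otimes D)\cong KK^{\C}_*(\C\otimes A,\C\otimes D)=0.
\]
Tensoring the first triangle of (B) with $D$ now shows that $\eta$ acts
invertibly on $KK_*(A,D)$. Since $\eta^3=0$, this group is zero.

(2) The cone $D$ lies in $\cB$ and has $\K(D)=0$. Hence $KK(D,D)=0$, and so
$D\cong0$.
\end{proof}

\begin{lemma} \label{resolution}
Every $A\in\cB$ lies in an exact triangle $SA\to Q\to P\to A$, with $P$
free and $Q$ a retract of a free algebra, such that
\[
0\to\K(Q)\to\K(P)\to\K(A)\to0
\]
is a projective resolution. In particular, $\cB$ is the smallest localizing
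class containing $\R$.
\end{lemma}

\begin{proof}
Since $\K(A)$ is countable, it is a quotient of $\K(P)$ for some free $P$.
By Proposition~\ref{free}, the quotient map comes from a morphism $P\to A$.
Completing this to a triangle gives $Q\in\cB$ and the short exact sequence.
The same construction applied to $Q$ gives an exact sequence
\[
0\to\K(Q')\to\K(P')\to\K(Q)\to0
\]
with $P'$ free and $Q'\in\cB$. Here $\K(Q')$ is acyclic, and
$\K(Q)^U\subseteq\K(P)^U$ is free abelian. By Theorem~\ref{split} the
sequence splits, so $\K(P')\cong\K(Q\oplus Q')$. This isomorphism lifts to
a morphism $P'\to Q\oplus Q'$ by Proposition~\ref{free}, and the lift is
invertible by Lemma~\ref{descent}(2). Thus $Q$ is a retract of $P'$, and
$\K(Q)$ is projective.

Finally, a localizing class containing $\R$ contains $P$ and $Q$ by (B),
and hence contains $A$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{real}]
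The triangle of Lemma~\ref{resolution} gives an exact sequence
\[
KK(P,SB)\to KK(Q,SB)\to KK(A,B)\to KK(P,B)\to KK(Q,B).
\]
By Proposition~\ref{free}, the cokernel of the first arrow is
$\Ext^1(\K(A),\K(SB))$ and the kernel of the last is $[\K(A),\K(B)]$. This
is the desired sequence, and it is natural in $B$.

Let $g\colon A\to A_1$ be a morphism in $\cB$, and choose such a triangle
$SA_1\to Q_1\to P_1\to A_1$ for $A_1$. By projectivity of $\K(P)$ and
Proposition~\ref{free}, the composite $P\to A\to A_1$ factors through
$P_1$. The resulting square extends to a morphism of triangles, which
induces a map of projective resolutions over $g_*$. This proves naturality
in $A$. Taking $g=1$ shows independence of the chosen triangle.
\end{proof}

\subsection{Proof of the UCT --- The Full Sequence} \label{general}

For each index $X$, use (C) to choose a suspension $P_X$ of $\R$, $\C$, or
$T$ and an identification $\K(P_X)=F_X$. The generator $b_X$ is then a
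morphism $\R\to X\otimes P_X$. Consider the maps
\begin{gather*}
\alpha\colon F_X\otimes\K(A)\to\K(P_X\otimes A),\\
\theta_X\colon KK(P_X\otimes A,B)\to KK(A,X\otimes B),\qquad
\theta_X(f)=(1_X\otimes f)\circ(b_X\otimes1_A).
\end{gather*}
Both are defined by Kasparov products, so both are natural for
$KK$-morphisms.

\begin{lemma} \label{duality}
If $A\in\cB$, then $P_X\otimes A\in\cB$, the map $\alpha$ is bijective, and
$\theta_X$ is bijective for every $B$.
\end{lemma}

\begin{proof}
First let $A=S^n\R$. Then $P_X\otimes A\in\cB$. Under the identification in
(D), $\alpha$ is exterior multiplication by the generator of $\K(S^n\R)$,
which is the suspension isomorphism. For $n=0$ we have
$\theta_X(f)=f_*(b_X)$, so $\theta_X$ is bijective by
Proposition~\ref{free}. The other values of $n$ follow because
$-\otimes S^n\R$ is an autoequivalence that commutes with $\theta_X$.

By (D), the functor $F_X\otimes-$ is exact and preserves sums. Thus both
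sides of $\alpha$ are homological in $A$ and preserve countable sums. Both
sides of $\theta_X$ are cohomological in $A$ and turn countable sums into
products. By the five lemma, the algebras $A$ for which the three
assertions hold for all $S^nA$ form a localizing class. This class contains
$\R$, so it contains $\cB$ by Lemma~\ref{resolution}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{descent}, $A\in\cB$. Apply Proposition~\ref{real} to the pair
$(P_X\otimes A,B)$ and use Lemma~\ref{duality}. For each $X$ we obtain an
exact sequence, natural in $A$ and $B$,
\begin{multline} \label{component}
0\to\Ext^1(F_X\otimes\K(A),\K(SB))\to\KK(A,B)^X\\
\to[F_X\otimes\K(A),\K(B)]\to0.
\end{multline}
Its surjection sends $\theta_X(f)$ to $f_*\circ\alpha$. By
\eqref{internal}, the terms are the components of those in the theorem.
Since $\K(SB)_n=\K(B)_{n+1}$, the injection has degree $-1$ as a map on
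$\EXT(\K(A),\K(B))$. It remains to check that the sequences respect the
operations and that the surjection is $\Gamma$.

Let $\vartheta$ be an operation from the $X$-component to the
$Y$-component. By Proposition~\ref{free} there is a unique morphism
$p_\vartheta\colon P_Y\to P_X$ inducing $\mu_\vartheta$. This means that
$(1_Y\otimes p_\vartheta)\circ b_Y=\vartheta b_X$. Consequently
\begin{equation} \label{operation}
\vartheta\,\theta_X(f)
=(1_Y\otimes f)\circ(\vartheta b_X\otimes1_A)
=\theta_Y\bigl(f\circ(p_\vartheta\otimes1_A)\bigr).
\end{equation}
Also $\alpha$ carries $\mu_\vartheta\otimes1$ to
$(p_\vartheta\otimes1_A)_*$. So on all three terms of \eqref{component},
$\vartheta$ is the map induced by $p_\vartheta\otimes1_A$. By the
naturality in Proposition~\ref{real}, it commutes with the arrows. Moreover
$p_\vartheta$ depends only on the element $\vartheta b_X$ of $F_X$, so the
\ct-relations hold in $\KK(A,B)$. The sequences \eqref{component} therefore
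form an exact sequence of \ct-modules.

Finally, let $x=\theta_X(f)$, write $Y=S^jZ$, and let
$y\in KK(\R,Y'\otimes A)$ with $Y'=S^kZ$. By the definition of $\alpha$,
the element $f_*\alpha(\vartheta b_X\otimes y)$ is the composite
\[
\R\xrightarrow{\vartheta b_X\otimes y}Y\otimes P_X\otimes Y'\otimes A
\cong Y\otimes Y'\otimes P_X\otimes A
\xrightarrow{m\otimes f}S^{j+k}Z\otimes B.
\]
By the first equality in \eqref{operation}, this composite is also
$(\vartheta x)\cdot y$. Thus the surjection satisfies \eqref{Gamma}, and it
is $\Gamma$.
\end{proof}

The hypothesis $\C\otimes A\in\cN$ entered only through (E). So the theorem
holds whenever $\C\otimes A$ satisfies the complex universal coefficient
theorem, as Boersema observed for his own proof in \cite{Boer4}.

\subsection{Two Corollaries}

The first corollary is Boersema's classification up to $KK$-equivalence
\cite{Boer3}.

\begin{cor}
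Suppose that $\C\otimes A$ and $\C\otimes B$ lie in $\cN$. Then every
isomorphism $\K(A)\to\K(B)$ is induced by a $KK$-equivalence.
\end{cor}

\begin{proof}
Lift the isomorphism by Proposition~\ref{real} and apply
Lemma~\ref{descent}.
\end{proof}

The second is Bousfield's bound on projective dimension
\cite[Theorem 3.4]{Bou}, which was an input to the original proof.

\begin{cor}
Every acyclic \ct-module $M$ has projective dimension at most one.
\end{cor}

\begin{proof}
Choose exact sequences $0\to L\to F\to M\to0$ and $0\to N\to F'\to L\to0$
with $F$ and $F'$ free. Free modules are acyclic by (A) and (C). The long
exact homology sequence then shows that $L$ and $N$ are acyclic. Since
$L^U\subseteq F^U$ is free abelian, the second sequence splits by
Theorem~\ref{split}. Hence $L$ is projective.
\end{proof}

\end{document}
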